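# Asymptotically perfect 1-factorizations of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parity obstruction prevents about half of the pairs in any 1-factorization of the hypercube $Q_d$ from forming Hamilton cycles. We show that, for large $d$, there is nevertheless a 1-factorization in which every pair of factors contains a cycle of length $(1-O(\log d/d))2^d$. We also construct 1-factorizations in which, among all but $O(\log d)$ factors, every pair has the least number of cycles that parity allows. Finally, for large $d$ there is a 1-factorization in which every three factors have connected union. This is best possible; the previous bound was $O(\log d)$ factors.

## 1. Introduction

A 1-factorization is *perfect* if every two of its factors form a Hamilton cycle. For $d\ge3$ the cube $Q_d$ has none. Indeed, a parity argument of Laufer [5], extended by Behague [1], shows that the Hamiltonian pairs form a bipartite graph on the set of factors. Behague asked how close to perfect a 1-factorization of $Q_d$ can be.

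**Previous results.** Extending work of Gochev and Gotchev [2], Behague [1] proved that in $Q_{k+l}$ the graph of Hamiltonian pairs can be $K_{k,l}$ whenever $(k,l)\ne(3,3)$. Lambard [4] settled the case $(3,3)$ by computer.

These theorems say nothing about the pairs on the same side of the bipartition. In Behague's general construction, each cycle of such a pair is confined to a copy of $Q_k$ or $Q_l$. She therefore asked the following.

* Can every pair of factors contain a cycle of length $(1-o(1))2^d$ [1, Question 2]? More generally, how long a cycle can be guaranteed in every pair [1, Question 4]? She noted that she could not prove a bound better than a constant.
* Can every pair consist of at most two cycles [1, Question 3]?
* What is the least $r=r(d)$ such that, in some 1-factorization of $Q_d$, any $r$ factors have connected union [1, Question 5]?

For $d\geq 3$ parity gives $r(d)\ge3$. The best known upper bound is $r(d)=O(\log d)$, due to Hollom and Randall Shaw [3].

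**New results.** Logarithms are to base 2.

**Theorem 1.** For all sufficiently large $d$, the cube $Q_d$ has a 1-factorization in which the union of every two factors contains a cycle of length at least
$$\Big(1-\frac{30\log d}{d}\Big)2^d .$$

**Theorem 2.** Let $k,l\ge1$, $m=k+l$ and $d\ge m+3\lceil\log m\rceil+6$. Then $Q_d$ has a 1-factorization containing disjoint sets $A$ and $B$ of $k$ and $l$ factors such that:

* any factor of $A$ and any factor of $B$ form a Hamilton cycle;
* any two factors of $A$, and any two factors of $B$, form exactly two cycles.

**Theorem 3.** For all sufficiently large $d$, we have $r(d)=3$.

Theorem 1 answers Question 2, and answers Question 4 asymptotically. Theorem 3 answers Question 5 for large $d$.

Theorem 2 adds to the conclusion of Behague's theorem the optimal number of cycles for all same-side pairs. The price is $O(\log d)$ uncontrolled factors, so Question 3 itself remains open. The three theorems use different factorizations, and we do not claim that their full graphs of Hamiltonian pairs are complete bipartite.

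The proofs are self-contained apart from König's theorem that every regular bipartite graph has a 1-factorization. The device of alternating, according to parity, between the two matchings of a Hamilton cycle comes from [1, 2]. Joining cycles along a tree of 4-cycles is standard. The colouring in Lemma 5 uses the colour-shifting method for acyclic edge-colourings of products; see Muthu and Subramanian [6].

## 2. Two tools

We regard a 1-factorization of $Q_d$ as a proper edge-colouring with $d$ colours. The *$\alpha\beta$-graph* is the spanning subgraph formed by the colours $\alpha$ and $\beta$. Products of graphs are Cartesian. The weight of a binary vector $x$ is $|x|$, and $x$ is even or odd according to its weight.

Suppose a perfect matching $M$ contains two opposite edges of a 4-cycle. To *switch* $M$ on that 4-cycle is to replace them by the other two edges. If $M$ is a colour class and the other two edges have a common colour, we perform the switch by exchanging the two colours on the 4-cycle.

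**Lemma 4.** Let $M,M'$ be disjoint perfect matchings of a bipartite graph, and perform a switch of $M$ that keeps them disjoint. If the removed edges lie on different cycles of $M\cup M'$, these cycles merge. If they lie on the same cycle, it splits into two cycles, each containing one new edge.

*Proof.* Orient $M$ from one vertex class to the other, and $M'$ in the opposite direction. The cycles become directed cycles, and the switch exchanges the heads of two arcs. ∎

Given switches of $M$ or $M'$ on edge-disjoint 4-cycles, form a multigraph whose vertices are the cycles of $M\cup M'$ and whose edges are the switches. By Lemma 4, each component that is a tree merges into a single cycle.

Now colour the edges of $Q_m$ with $0,1,\dots,m$ as follows. Edges in direction 1 get colour $m$. For $1\le i<m$, the edge at $x=(x_1,\dots,x_m)$ in direction $i+1$ gets colour
$$
\begin{cases}
a-1&\text{if $x_i$ is the $a$-th one of $x$},\\
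m-a&\text{if $x_i$ is the $a$-th zero of $x$}.
\end{cases}\tag{1}
$$
The *twin* $\bar x$ of $x$ is obtained by changing $x_m$. The *level* of $x$ is $\ell(x)=x_1+\dots+x_{m-1}$.

**Lemma 5.** This colouring is proper and invariant under $x\mapsto\bar x$. Each vertex $x$ misses exactly the colour $\ell(x)$. For $\alpha\ne\beta$, every component of the $\alpha\beta$-graph is a path whose ends are twins.

*Proof.* The ones among $x_1,\dots,x_{m-1}$ give the colours $0,\dots,\ell(x)-1$, and the zeros give $m-1,\dots,\ell(x)+1$. No colour depends on $x_m$. This proves the first two assertions.

We prove the last by induction, the case $m=1$ being clear. The half $x_1=0$ carries the colouring of $Q_{m-1}$. The half $x_1=1$ carries that colouring with every colour increased by 1 modulo $m$. This deals with $\alpha,\beta<m$.

For $\beta=m$, contract the edges in direction 1. The $\alpha\beta$-graph becomes the subgraph of $Q_{m-1}$ with the two colours $\alpha$ and $\alpha-1 \pmod m$. Its components are paths with twin ends. The two ends of such a path miss the same colour, so after undoing the contraction the ends lie in the same half and are again twins. ∎

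Thus the $\alpha\beta$-paths correspond bijectively to the twin pairs at levels $\alpha$ and $\beta$. We may apply (1) with any ordering of the coordinates.

## 3. Blocks and links

In Sections 3–5 we write $Q_d=H\times K\times G$, where $H=Q_m$, $K=Q_t$, $m,t\ge2$, and $G$ is a cube of dimension at most $2^{t-1}$. For $u\in V(G)$, the *block* $u$ is $H\times K\times\{u\}$.

Fix a Hamilton cycle of $K$, with perfect matchings $X$ and $Y$. For $x\in V(H)$, put $Z_x=X$ if $x$ is even and $Z_x=Y$ if $x$ is odd.

For each $j\in\{1,\dots,m\}$, fix an ordering of the coordinates of $H$ with $j$ last. For $j=2$, put coordinate 1 first. Call the resulting colouring of $H$ the colouring with *label* $j$. An *$\alpha$-gap* is a twin pair missing $\alpha$. So the $\alpha$-gaps for label $j$ are the edges in direction $j$ between weights $\alpha$ and $\alpha+1$.

A *standard block* with label $j$ carries disjoint perfect matchings $M_0,\dots,M_{m-1}$. Here $M_\alpha$ consists of

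* the edges of colour $\alpha$ in every copy of $H$, and
* the edges $\{x\}\times Z_x$ for every $x$ that misses $\alpha$.

Let $P$ be an $\alpha\beta$-path in $H$. Its copies are joined by $X$ at one end and by $Y$ at the other, so they form one cycle on $V(P)\times V(K)$. Hence, in a standard block, $M_\alpha\cup M_\beta$ has exactly one cycle for each $\alpha$-gap and one for each $\beta$-gap.

For each direction $\delta$ of $G$, choose a *$\delta$-edge* in $X$ and one in $Y$, using different edges for different directions. Suppose the standard blocks $u,u'$ are adjacent in direction $\delta$, and an $\alpha$-gap of $u$ shares a vertex $x$ with an $\alpha$-gap of $u'$. To *link* these gaps at $x$ is to switch $M_\alpha$ on $\{x\}\times\kappa\times uu'$, where $\kappa$ is the $\delta$-edge of $Z_x$. Distinct links, of the same or different colours, use edge-disjoint 4-cycles.

We choose the labels using a standard complete minor of the cube. Let $2^p\ge m$ and $G_0=Q_p\times Q_p\times Q_1$. Choose a surjection $\lambda:V(Q_p)\to\{1,\dots,m\}$. Give $(a,b,0)$ the label $\lambda(a)$ and $(a,b,1)$ the label $\lambda(b)$. A copy of $G_0$ in $G$ with these labels is a *core*.

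The sets $\{(a,b,0):b\in V(Q_p)\}\cup\{(b,a,1):b\in V(Q_p)\}$, one for each $a$, are connected and pairwise adjacent. So in a core each label class is connected, and any two label classes are adjacent.

**Lemma 6.** Let $U\subseteq V(G)$ induce a connected subgraph containing a core, and let all blocks in $U$ be standard. For each $\alpha<m$, the graph whose vertices are the $\alpha$-gaps of these blocks, and whose edges are the possible links, is connected.

*Proof.* Let $\{x,y\}$ be an $\alpha$-gap with $|x|=\alpha$, and consider a neighbouring block with label $j$. If $x_j=0$, then $x$ lies in an $\alpha$-gap of that block. Otherwise $y_j=1$, and $y$ does. So every gap can be linked into every neighbouring block, and is therefore connected to a gap in the core.

Let $\Gamma$ be the subgraph of $H$ between weights $\alpha$ and $\alpha+1$. Every edge of $\Gamma$ occurs as a gap in the core. All its occurrences there are connected, because label classes are connected. Occurrences of two adjacent edges of $\Gamma$ are connected, because label classes are adjacent. Finally, $\Gamma$ is connected. ∎

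If we perform the links of a spanning tree for every $\alpha$, then each $M_\alpha\cup M_\beta$ has exactly two cycles on the blocks of $U$. One comes from the $\alpha$-gaps and the other from the $\beta$-gaps.

## 4. Proof of Theorem 2

Put $p=\lceil\log m\rceil$ and $G=G_0\times Q_2$. Then $t=d-m-2p-3\ge p+3$, so $2^{t-1}\ge\dim G$. Index the factors by $A=\{0,\dots,k-1\}$ and $B=\{k,\dots,m-1\}$. By König's theorem, it suffices to construct $M_0,\dots,M_{m-1}$.

Let $G_0\times\{00\}$ be the core. Call $G_0\times\{11\}$ the *top layer*, and let $U$ be its complement. The *parent* of a top block is its neighbour in $G_0\times\{01\}$. Let $\delta$ be the direction from a top block to its parent.

Choose disjoint three-vertex paths $a_\alpha b_\alpha c_\alpha$ in the top layer, one for each $\alpha\in A$. This is possible because the layer splits into $2^{2p-1}\ge m$ squares. Give each $a_\alpha$ label 2, and all other blocks outside the core label 1.

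For $\alpha\in A$, choose an edge $f_\alpha=x_\alpha y_\alpha$ of $H$ in direction 1 such that $x_\alpha$ has weight $\alpha$ and its first two coordinates are zero. This is possible because $\alpha\le m-2$. For label 1, the edge $f_\alpha$ is an $\alpha$-gap. For label 2, the vertex $x_\alpha$ misses $\alpha$ and $y_\alpha$ misses $\alpha+1$.

**Step 1.** Start with standard blocks, and make two changes for each $\alpha\in A$.

* In $a_\alpha$, let $M_\alpha$ instead consist of all edges in direction 1 of $H$. These have colour $m$ in $H$, so were unused. This block is now considered to have no $\alpha$-gaps.
* In $b_\alpha$, let $M_\alpha$ use $Z_{x_\alpha}$ at both ends of the gap $f_\alpha$.

Let $\beta\neq\alpha$. In $a_\alpha$, Lemma 5 for the colours $m,\beta$ shows that $M_\alpha\cup M_\beta$ has one cycle for each $\beta$-gap and no others. In $b_\alpha$, the gap $f_\alpha$ now gives one cycle for each $\kappa\in Z_{x_\alpha}$, containing the edges $\{x_\alpha\}\times\kappa$ and $\{y_\alpha\}\times\kappa$.

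**Step 2.** For every colour, perform the links of a spanning tree in $U$. Link every gap in the top layer to a gap of its parent, except for the gap $f_\alpha$ in each $b_\alpha$. For the gap $f_\alpha$ in $c_\alpha$, make this link at $y_\alpha$. Finally, switch $M_\alpha$ on $\{x_\alpha\}\times\kappa\times b_\alpha c_\alpha$ for every $\alpha\in A$ and $\kappa\in Z_{x_\alpha}$.

These 4-cycles are edge-disjoint. For any two colours $\alpha,\beta$, the switches of $M_\alpha$ form a tree on the cycles coming from $\alpha$-gaps, and likewise for $\beta$. So $M_\alpha\cup M_\beta$ now consists of exactly two cycles, $C_\alpha$ and $C_\beta$. If $\alpha\in A$, the whole block $a_\alpha$ lies on $C_\beta$.

**Step 3.** For each $\alpha\in A$, let $\kappa$ be the $\delta$-edge of $Z_{x_\alpha}$, and make three switches of $M_\alpha$.

1. Switch on $f_\alpha\times\kappa$ in $a_\alpha$. The new edges are $\{x_\alpha\}\times\kappa$ and $\{y_\alpha\}\times\kappa$.
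2. Switch $\{x_\alpha\}\times\kappa$ with its copy in the parent of $a_\alpha$.
3. Switch $\{y_\alpha\}\times\kappa$ with its copy in $b_\alpha$.

The new edges in switch 1 were unused: in $a_\alpha$, no $K$-edges were used at $x_\alpha$, and only $Z_{y_\alpha}$ was used at $y_\alpha$. The 4-cycles in switches 2 and 3 are edge-disjoint from those in Step 2. So the matchings remain disjoint.

Pairs in $B$ still form two cycles. If $\alpha\in A$ and $\beta\in B$, then switch 1 splits $C_\beta$ in two, and switches 2 and 3 join the two parts to $C_\alpha$. The result is a Hamilton cycle.

Now let $\alpha,\beta\in A$. After the three switches for $\alpha$ we again have a Hamilton cycle. The two edges removed by switch 1 for $\beta$ lie on one cycle of Step 1 in $a_\beta$. That cycle has lost only one edge, in its link to the parent, so the rest of it is a subpath of the Hamilton cycle. Hence one of the two cycles produced by switch 1 lies inside $a_\beta$.

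Of switches 2 and 3 for $\beta$, perform first the one that uses this cycle. It merges the two cycles. The remaining switch splits the result into exactly two cycles. ∎

## 5. Proof of Theorem 1

We let the set of uncontrolled colours vary over the cube, and join the resulting pieces separately for each pair of colours.

Let $d$ be large. Put
$$p=t=\lceil\log d\rceil,\qquad q=\Big\lfloor\log\frac d{7p}\Big\rfloor,\qquad L=G_0\times Q_p,\qquad W=Q_q\times Q_q,\qquad G=L\times W.$$
Then $D=\dim(K\times G)=4p+1+2q\le7p$. Put $m=d-D$. The requirements of Section 3 hold. For $w\in V(W)$, the blocks $(u,w)$ with $u\in V(L)$ form the *region* $w$.

**Colours between blocks.** Since $D2^q\le d$, we can choose injections $\pi_i$ from $V(Q_q)$ to the set of $d$ colours, one for each direction $i$ of $K\times G$, with disjoint images.

At $w=(w_1,w_2)$, assign to direction $i$ the colour $\pi_i(w_2)$ if $i$ belongs to the first factor of $W$, and the colour $\pi_i(w_1)$ otherwise. Call these $D$ colours *inactive* at $w$, and the other $m$ colours *active*. Give each edge in a direction of $G$ the assigned colour. Its two ends agree on this colour, and all edges between two given blocks get the same colour.

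For distinct colours $\alpha,\beta$, let $W_{\alpha\beta}$ be the set of $w$ at which both are active. It is a product of two copies of $Q_q$ from which at most two vertices in total have been deleted. So it is connected, and
$$|W_{\alpha\beta}|\ge(1-2^{1-q})|V(W)|.\tag{2}$$
Fix a spanning tree $T_{\alpha\beta}$ of it.

**Standard blocks.** Choose vertices $u_{\alpha\beta,i}$ of $L$, for all $\alpha<\beta$ and $0\le i\le2q$, outside $G_0\times\{0\}$ and at pairwise distance at least 3. Call this set $J$. A greedy choice works, since $|J|\le d^2(2q+1)/2$, $|V(L)|\ge2d^3$, and balls of radius 2 have $O(\log^2d)$ vertices.

The graph $L-J$ is connected, because a path through a vertex of $J$ can be rerouted through the opposite corner of a square. Fix a neighbour $u^*$ of each $u\in J$.

In each region $w$, let the active colours play the roles of $0,\dots,m-1$ in any order. Make the blocks outside $J$ standard, with core $G_0\times\{0\}$ and all other labels 1. For each active colour, select a spanning tree of links, by Lemma 6.

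**Connectors.** Fix a Hamilton cycle $C$ of $H$. For a block $(u,w)$ with $u\in J$, let $\kappa$ be the $\delta$-edge of $X$, where $\delta$ is the direction of $uu^*$. For each active $\alpha$, let $x_\alpha$ be the even end of some $\alpha$-gap of $(u^*,w)$. For every pair $\alpha<\beta$ we build two types of connector.

*Type I.* For each $w\in W_{\alpha\beta}$, use the block $(u,w)$ with $u=u_{\alpha\beta,0}$. Colour $C$ alternately with $\alpha,\beta$, in the same way in every copy of $H$, so that the $\alpha$-edge $e$ at $x_\alpha$ and the $\beta$-edge $e'$ at $x_\beta$ are vertex-disjoint. One of the two alternating colourings does this, since $x_\alpha,x_\beta$ are distinct even vertices and $C$ has length greater than 4.

Switch $M_\alpha$ on $e\times\kappa$ and $M_\beta$ on $e'\times\kappa$. One arc of $C$ between $x_\alpha$ and $x_\beta$ avoids both $e$ and $e'$. Its two copies form an $\alpha\beta$-cycle with the edges $\{x_\alpha\}\times\kappa$ and $\{x_\beta\}\times\kappa$. Select the switches of these two edges with their copies in $(u^*,w)$, and call them *attachments*.

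*Type II.* For each edge $ww'$ of $T_{\alpha\beta}$, say in direction $i\in\{1,\dots,2q\}$, use the two blocks $(u,w)$ and $(u,w')$ with $u=u_{\alpha\beta,i}$. Colour all their copies of $C$ alternately with $\alpha,\beta$ in the same way.

In each of the two blocks, switch $M_\alpha$ on $e\times\kappa$, where $e$ is the $\alpha$-edge at that block's $x_\alpha$. Then $H\times\kappa$ is spanned by one $\alpha\beta$-cycle. Select the attachment of $\{x_\alpha\}\times\kappa$ as before. Also select one *crossing switch*, of a $\beta$-edge of this cycle in $(u,w)$ with its copy in $(u,w')$.

**Completing the colouring.** In each block we have prescribed some disjoint perfect matchings, possibly none, all with active colours. By König's theorem, extend them to a 1-factorization of the block, using the $m+t$ colours that do not appear on edges leaving it. This gives a 1-factorization of $Q_d$.

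The selected links, attachments and crossing switches lie on edge-disjoint two-coloured 4-cycles. Perform them all.

**The long cycle.** Fix $\alpha<\beta$. Let $\Omega$ consist of all blocks in the regions of $W_{\alpha\beta}$, except the type II blocks of other pairs whose crossing switch is a switch of $M_\alpha$ or $M_\beta$.

Before the switches, no edge leaving a block of $\Omega$ has colour $\alpha$ or $\beta$. So every selected switch that meets $\Omega$ and involves $\alpha$ or $\beta$ lies within $\Omega$, and is of one of the following kinds.

* *Links.* In each region they form two trees, one on the cycles of the $\alpha$-gaps and one on those of the $\beta$-gaps.
* *Switches of the connectors for $\alpha,\beta$.* Those of type I join the two trees in each region. Those of type II join the $\alpha$-trees of different regions along $T_{\alpha\beta}$.
* *Attachments of connectors for other pairs.* Such a block of $\Omega$ takes part in at most one switch involving $\alpha$ or $\beta$, so these only add leaves.

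Together these switches form a tree containing all $\alpha\beta$-cycles of all standard blocks in the regions of $W_{\alpha\beta}$. By Lemma 4, these cycles merge into one. By (2), the proportion of vertices it misses is at most
$$2^{1-q}+\frac{|J|}{|V(L)|}\le\frac{28p}{d}+\frac pd\le\frac{30\log d}{d}.\qquad∎$$

## 6. Proof of Theorem 3

This section uses only Lemma 5, and its notation is independent of Sections 3–5. Since $r(d)\ge3$, we need a 1-factorization in which any three colours form a connected graph.

### 6.1 Versions

Consider $Q_{n+1}$ with $n$ large. Take the colouring (1) for an ordering obtained from the standard one by removing at most two of the first $n$ coordinates and reinserting them anywhere before the last. There are at most $n^4$ such orderings, and twins and levels are the same for all of them.

By Lemma 5, the colours $n+1$ and $n$ form a Hamilton path between the two vertices $\tau,\bar\tau$ of level $n$. The edge $\tau\bar\tau$ has colour $n-1$; recolour it $n$. Call the result a *version*. The standard ordering gives the *standard version*.

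In a version, the classes $X$ of colour $n+1$ and $Y$ of colour $n$ form a Hamilton cycle, the *clock*. Call the colours $0,\dots,n-1$ *ordinary*. Each vertex $x$ misses exactly one colour, the ordinary colour $\min(\ell(x),n-1)$, whatever the version. We need three properties.

**(P1)** Let $\alpha$ be ordinary and $\gamma\ne\alpha$. Each component of the $\alpha\gamma$-graph is a path whose ends miss the same colour or, only if $\gamma=n$, a cycle. Each component is invariant under the twin map, and each path has twin ends, with one exception. If $n-1\in\{\alpha,\gamma\}$ and $\gamma\ne n$, then the components at $\tau$ and $\bar\tau$ are single edges between levels $n$ and $n-1$.

To see this, apply Lemma 5 and consider the recolouring. If $\gamma=n$, it closes one path into a cycle or leaves the $\alpha\gamma$-graph unchanged. In the exceptional case it removes the middle edge of a path of length 3, since all other neighbours of $\tau,\bar\tau$ miss $n-1$. No other pair is affected.

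**(P2)** An edge between levels $q$ and $q+1$ has any prescribed ordinary colour $\gamma\notin\{q,q+1\}$ in some version.

Indeed, among the first $n$ coordinates other than its direction there are $q$ ones and $n-1-q$ zeros. Insert its direction immediately after the $(\gamma+1)$-th one if $\gamma<q$, and immediately after the $(n+1-\gamma)$-th zero if $\gamma>q+1$.

**(P3)** An edge $x\bar x$ at level $\ell<n$ has colour $\ell-1$ or $\ell+1$, according as the $n$-th coordinate in the ordering is 1 or 0. This is immediate from (1).

### 6.2 The factorization

Write $Q_d=G\times H$, where $G=Q_{n+1}$, $H=Q_{n'+1}$ and $n\le n'\le n+1$. The *row* $v$ is $G\times\{v\}$, and the *column* $x$ is $\{x\}\times H$. Edges in rows are *horizontal*, and edges in columns are *vertical*.

Let $A$ and $B$ be disjoint copies of the sets of ordinary colours of $G$ and $H$, and let $\eta,\zeta$ be two more colours. This makes $d$ colours.

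We shall assign a version of $G$ to each row and a version of $H$ to each column. Given these, colour as follows.

* In row $v$, the ordinary edges keep their colours in $A$. If $v$ is even, $X$ gets colour $\eta$ and $Y$ gets the colour of $B$ missing at $v$. If $v$ is odd, the roles of $X$ and $Y$ are exchanged.
* In column $x$, the ordinary edges keep their colours in $B$. If $x$ is even, $X$ gets colour $\zeta$ and $Y$ gets the colour of $A$ missing at $x$. If $x$ is odd, the roles are exchanged.

Every vertex sees every colour once, so this is a 1-factorization.

To assign the versions, first define edges $e_q$ of $G$ by their first $n$ coordinates, with $*$ marking the direction:
$$e_q=(0,*,1^q,0^{n-2-q})\quad(0\le q\le n-3),\qquad e_{n-2}=(1,1,0,*,1^{n-4}).$$
Define $f_0,\dots,f_{n'-2}$ in $H$ in the same way. If $n'=n+1$, also put $e_{n-1}=(0,*,0^{n-4},1,1)$. In every case, choose the last coordinate so that the end at the lower level is even.

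All these edges belong to $Y$ in the standard version. For $q\le n-2$, the edge $e_q$ joins levels $q$ and $q+1$. Different edges $e_q$ are at distance at least 2 and meet different twin pairs. The corresponding statements hold for the $f_q$.

Assign versions to the rows as follows.

* The even end of $f_q$ and its twin get the version with the direction of $e_q$ moved to the front.
* For each version of $G$, choose a separate twin pair at level $\lfloor n'/2\rfloor$ of $H$, at distance at least 3 from every $f_q$, and give it that version. These are the *test rows*. There is room, since the level has exponential size.
* All other rows get the standard version.

Assign versions to the columns symmetrically. Twins always get the same version, and the top two levels get the standard version. Every neighbour of a test row, other than its twin, is standard.

In each square $e_q\times f_q$, both horizontal edges have colour $\eta$ and both vertical edges have colour $\zeta$. Exchange the two colours on all these squares. This changes at most one edge in each row and column, and completes the construction.

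**Lemma 7.** Before the exchanges, let $\alpha\in A$ and $\gamma\in(A\cup\{\eta\})\setminus\{\alpha\}$. If an $\alpha\gamma$-cycle contains a vertical edge, then its vertical edges project onto a whole clock of $H$. In particular, it meets every row.

*Proof.* The cycle alternates between vertical edges and paths in rows. By (P1), the ends of each such path miss the same colour. So the path has odd length, and its end columns have opposite parity. These columns have the same version, since they are twins or both lie in the top two levels. Successive vertical edges therefore come alternately from the matchings $X$ and $Y$ of one version. ∎

If $\gamma\in A$, then every $\alpha\gamma$-cycle has a vertical edge by (P1), and the exchanges do not affect these cycles.

### 6.3 Every triple is connected

By the symmetry between $(G,A,\eta)$ and $(H,B,\zeta)$, five cases suffice. In each, "component" refers to the graph formed by the three colours.

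**Case 1: two colours $\alpha,\alpha'\in A$ and a colour in $B\cup\{\eta\}$.**

The map $(x,v)\mapsto(x,\bar v)$ preserves the colours in $A$. By Lemma 7, every $\alpha\alpha'$-cycle has an edge projecting to the edge $\tau\bar\tau$ of $H$. This edge is fixed by the map, so the cycle is invariant. Hence $(x,v)$ and $(x,\bar v)$ always lie in the same component.

Choose twin rows $v,\bar v$ that miss the third colour if it is in $B$, or that contain no changed edge if it is $\eta$. The third colour occupies $X$ in one of them and $Y$ in the other, for the same version. So row $v$ lies in one component. Every $\alpha\alpha'$-cycle meets this row, and the graph is connected.

**Case 2: colours $\alpha<\alpha'$ in $A$, and $\zeta$.**

A column missing $\alpha$ or $\alpha'$ lies in one component, because at most one edge of its clock was changed. Every vertex $(x,v)$ is joined within its row to such a column, which is determined by $x$ and the version of the row. So the component of $(x,v)$ depends only on $x$ and this version.

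By (P3), the $\zeta$-edge at a vertex of a test row does not lead to the twin row. It therefore leads to a standard row. Hence the component of $(x,v)$ depends only on $x$.

It remains to check that $V(G)$ is connected by the edges $e_q$, together with the edges that have colour $\alpha$ or $\alpha'$ in some version. By (P3), these include a twin edge at level $\alpha+1$. If $\alpha'\ne\alpha+1$, they also include all edges between different levels, by (P2), and we are done.

If $\alpha'=\alpha+1$, they include a twin edge at level $\alpha$, and all edges between different levels except possibly those between $\alpha$ and $\alpha+1$. So each of the sets $\{\ell\le\alpha\}$ and $\{\ell>\alpha\}$ is connected, and $e_\alpha$ joins them.

**Case 3: colours $\alpha<\beta<\gamma$ in $A$.**

Neither $\alpha$ nor $\beta$ equals $n-1$, so all $\alpha\beta$-paths in rows have twin ends. Each twin pair of columns at level $\alpha$ or $\beta$ therefore lies on one $\alpha\beta$-cycle, and these cycles cover $Q_d$. We show that these columns all lie in one component. The test rows let us use any version.

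Suppose $\alpha\ge1$. Let $w$ have level $\alpha-1$, and let $i,j\le n$ be two of its zero coordinates. Remove $i,j$ from the ordering. Reinsert $j$ immediately after the $(n+1-\gamma)$-th zero of $w$, and then $i$ immediately after the $(n+1-\beta)$-th zero, counting $j$. These zeros exist because $\gamma\ge\alpha+2$ and $\beta\ge\alpha+1$.

In this version, the edges at $w$ in directions $i,j$ have colours $\beta,\gamma$. Thus two level-$\alpha$ columns that differ by exchanging a one and a zero among the first $n$ coordinates lie in the same component. It follows that all level-$\alpha$ columns do. For $\alpha=0$ this is immediate.

If $\beta=\alpha+1$, then by (P2) each level-$\beta$ column is joined to a level-$\alpha$ column by an edge of colour $\gamma$, and we are done.

Suppose $\beta\ge\alpha+2$. Repeat the argument with $w$ at level $\beta-1$. This time insert $i$ immediately after the $(\alpha+1)$-th one, and then $j$ immediately after the $(n+1-\gamma)$-th zero, counting $i$. The two edges get colours $\alpha,\gamma$. So all level-$\beta$ columns lie in one component.

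Finally, take $x$ at level $\alpha$ with its first $n+1-\gamma$ coordinates zero. In the standard version, the subcube on which these coordinates vanish carries the colouring (1) of $Q_\gamma$, and all edges leaving it have colours greater than $\gamma$. None of its vertices misses $\gamma$. So the $\beta\gamma$-path through $x$ ends at level $\beta$, which joins the two levels.

**Case 4: $\alpha\in A$, $\eta$ and $\zeta$.**

The exchanges do not alter this graph, so we ignore them. Each column missing $\alpha$ lies in one component. In an even row $\eta$ occupies $X$, so by (P1) every vertex of the row is joined within it to such a column. Hence, over all standard even rows $v$, the component of $(x,v)$ is a function $c(x)$ of $x$ alone. This function is constant along the standard $X$.

Only polynomially many rows are nonstandard, so some standard odd row has only standard neighbours. Its vertex in column $x$ lies in $c(x)$, by its $\zeta$-edge. In this row $\eta$ occupies $Y$, so $c$ is also constant along $Y$. Thus $c$ is constant.

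This one component contains all columns missing $\alpha$, and hence all even rows. Through the $\zeta$-edges it contains all odd rows too.

**Case 5: $\alpha\in A$, $\beta\in B$ and $\eta$.**

First consider the colouring before the exchanges. Each row missing $\beta$ is spanned by a $\beta\eta$-cycle. Fix one such row. By Lemma 7 and (P1), its component contains every column missing $\alpha$ and every even row.

A vertex of an odd row either has a vertical $\beta$-edge to an even row, or lies in a row missing $\beta$. In the latter case its row is connected and meets a column missing $\alpha$. So the graph is connected before the exchanges.

It remains to show that the ends of each removed $\eta$-edge are still connected afterwards. Let this edge be $e_q\times\{w\}$, with $w$ an end of $f_q$. If $w$ misses $\beta$, use the rest of the clock in row $w$.

Otherwise, the twin of this edge in row $w$ still has colour $\eta$. So it suffices to connect $(y,w)$ to $(\bar y,w)$ for each end $y$ of $e_q$.

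The $\beta$-edges at these two vertices lead to the same row $w'$, since twin columns have the same version. The vertex $w'$ is not the other end of $f_q$, because $\{y\}\times f_q$ had colour $\zeta$. It is not an end of any other $f_i$, because these edges are at distance at least 2 from $f_q$. So no edge of row $w'$ was changed.

By (P1), $y$ and $\bar y$ are joined by the colours $\alpha,\eta$ in row $w'$, unless $y$ lies on an $X$-edge at $\tau$ or $\bar\tau$. This would require $y$ to have level $n-1$, with its zero in the first coordinate of that row's ordering. The only end of any $e_i$ at level $n-1$ has its zero in coordinate 3. But $w'$ is not a test row, so its ordering begins with coordinate 1, 2 or 4. The exception therefore does not occur.

This completes the proof of Theorem 3. ∎

## References

[1] N. C. Behague, *Semi-perfect 1-factorizations of the hypercube*, Discrete Math. 342 (2019), 1696–1702; arXiv:1811.06389.

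[2] V. S. Gochev and I. S. Gotchev, *On k-semiperfect 1-factorizations of $Q_n$ and Craft's conjecture*, Graph Theory Notes N. Y. 58 (2010), 36–41.

[3] L. Hollom and B. Randall Shaw, *Connecting hypercube 1-factors*, arXiv:2508.15698 (2025).

[4] G. Lambard, *A 3-semi-perfect 1-factorization of the six-dimensional hypercube*, arXiv:2607.15609 (2026).

[5] P. J. Laufer, *On strongly Hamiltonian complete bipartite graphs*, Ars Combin. 9 (1980), 43–46.

[6] R. Muthu and C. R. Subramanian, *Cartesian product and acyclic edge colouring*, arXiv:1508.01266 (2015).
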